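# Subcategories closed under kernels and extensions over noetherian and coherent rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the wide subcategories and the torsion-free classes of finitely generated modules over a commutative noetherian ring. Both kinds are closed under kernels and extensions. We classify all subcategories closed under kernels and extensions over every noetherian ring, removing an excellence hypothesis of Kobayashi and Saito. We also classify them, and in particular the torsion-free classes, over every quotient of a regular coherent ring by a finitely generated ideal. Finally, we construct a coherent ring with one prime ideal and continuum many torsion-free classes. Thus no classification by sets of primes exists for general coherent rings.

## 1. Introduction

All rings are commutative. For a coherent ring $R$, let $\operatorname{mod}R$ be the abelian category of finitely presented modules. Its subobjects are the finitely generated submodules. Subcategories are full, closed under isomorphisms, and contain $0$. A subcategory closed under extensions is called

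- a *torsion-free class* if it is closed under subobjects;
- a *torsion class* if it is closed under quotients;
- *Serre* if it is closed under subobjects and quotients;
- *wide* (or *coherent*) if it is closed under kernels and cokernels;
- *KE-closed* if it is closed under kernels.

### Known results

For noetherian $R$, Takahashi proved that wide subcategories are Serre [T, Theorem A], and that torsion-free classes correspond to subsets of $\operatorname{Spec}R$ by taking associated primes [T, Theorem B].

Hovey [Hov] had proved the first statement for rings $Q/J$, where $J$ is finitely generated and $Q$ is *regular coherent*. This means that $Q$ is coherent and its finitely presented modules have finite projective dimension. We call such quotients **Hovey rings**. They include all finitely presented algebras over Prüfer domains (see [G, Chapter 7]) and over $k[x_1,x_2,\dots]$. Stanley and Wang [SW] weakened the closure hypotheses of Theorem A for noetherian rings. Recently Zhao [Z, Theorem 1.1] proved that wide subcategories and torsion classes are Serre over every coherent ring, settling Hovey's conjecture.

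Theorem B has been extended in [E], [IK] and [S], always under noetherian hypotheses. An appendix to [Z] discusses the limits of parametrization by ordinary associated primes.

The strongest common generalization of Theorems A and B that I know is due to Kobayashi and Saito [KS2, Theorem A]. Over a noetherian ring, they show that a KE-closed subcategory is determined by the depths of its modules. They determine which depth functions occur when the ring is $(S_2)$-excellent.

### New results

For a finitely generated ideal $I$, put $g(I,M)=\inf\{i:\operatorname{Ext}^i_R(R/I,M)\ne0\}$. Over a local ring, put
$$\operatorname{depth}M=\sup\{g(I,M): I\text{ a proper finitely generated ideal}\}.$$
In particular $\operatorname{depth}0=\infty$. For $j=0,1$ set
$$A_j(M)=\{\mathfrak p:\operatorname{depth}M_\mathfrak p\le j\},\qquad A_j(\mathcal X)=\bigcup_{M\in\mathcal X}A_j(M).$$
For noetherian rings this is the usual depth, and $A_0=\operatorname{Ass}$. For $\Phi,\Psi\subseteq\operatorname{Spec}R$, let $\Phi^\uparrow=\bigcup_{\mathfrak p\in\Phi}V(\mathfrak p)$ and
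$$\mathcal X(\Phi,\Psi)=\{M\in\operatorname{mod}R: A_0(M)\subseteq\Phi,\ A_1(M)\subseteq\Psi\}.$$

For a prime $\mathfrak p$ of a noetherian ring, define
$$D(\mathfrak p)=\{\mathfrak q\supsetneq\mathfrak p:\operatorname{depth}(R/\mathfrak p)_\mathfrak q=1\},$$
$$E(\mathfrak p)=\{\mathfrak q\supsetneq\mathfrak p:\text{the completion of }(R/\mathfrak p)_\mathfrak q\text{ has an associated prime of coheight }1\}.$$

**Theorem 1.** *Let $R$ be any noetherian ring. Then $\mathcal X\mapsto(A_0(\mathcal X),A_1(\mathcal X))$ is an order isomorphism from the KE-closed subcategories of $\operatorname{mod}R$ onto the pairs $(\Phi,\Psi)$ such that*

1. *$\Phi\subseteq\Psi\subseteq\Phi^\uparrow$;*
2. *for every $\mathfrak p\in\Phi$, we have $E(\mathfrak p)\subseteq\Psi$, and $D(\mathfrak p)\setminus\Psi$ is finite.*

*The inverse is $(\Phi,\Psi)\mapsto\mathcal X(\Phi,\Psi)$.*

The subcategories in Takahashi's Theorem B are those with $\Psi=\Phi^\uparrow$. Injectivity in Theorem 1 is due to [KS2]. The new part is the description of the image with no hypothesis on the noetherian ring.

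Now let $R=Q/J$ be a Hovey ring, and identify $\operatorname{Spec}R$ with $V(J)$. Put
$$h(\mathfrak p)=\operatorname{depth}Q_\mathfrak p\in\mathbb N\cup\{\infty\},\qquad H_i=\{\mathfrak p\in\operatorname{Spec}R:h(\mathfrak p)=i\}.$$
The number $h(\mathfrak p)$ is also the weak global dimension of $Q_\mathfrak p$. Call $\Phi\subseteq\operatorname{Spec}R$ **admissible** if, for every $\mathfrak p\in\Phi$, the number $h(\mathfrak p)$ is finite and $V(I)\cap H_{h(\mathfrak p)}\subseteq\Phi$ for some finitely generated ideal $I\subseteq\mathfrak p$. Put
$$\Phi^+=\{\mathfrak q:\ \mathfrak q\supseteq\mathfrak p\text{ and }h(\mathfrak q)\le h(\mathfrak p)+1\text{ for some }\mathfrak p\in\Phi\}.$$

**Theorem 2.** *Let $R$ be a Hovey ring.*

1. *The map $A_0$ is an order isomorphism from the torsion-free classes of $\operatorname{mod}R$ onto the admissible sets. Its inverse is $\Phi\mapsto\{M:A_0(M)\subseteq\Phi\}$.*
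2. *The map $(A_0,A_1)$ is an order isomorphism from the KE-closed subcategories onto the pairs of admissible sets with $\Phi^+\subseteq\Psi\subseteq\Phi^\uparrow$. Its inverse is $(\Phi,\Psi)\mapsto\mathcal X(\Phi,\Psi)$.*

If $Q$ is noetherian, then $h$ is the height in $Q$ and every set is admissible. If $R=Q$ is a Prüfer domain, the admissible sets are the unions of sets $V(I)$ with $I\neq0$ finitely generated, with or without the zero ideal added.

In view of Zhao's theorem, one might expect a version of Theorem 2(1) for all coherent rings. There is none, whatever notion of associated prime is used.

**Theorem 3.** *Over any field there is a coherent algebra $R$ with exactly one prime ideal such that $\operatorname{mod}R$ has at least $2^{\aleph_0}$ torsion-free classes.*

## 2. Preliminaries on depth

In Sections 2–5, $R$ is coherent. Hom and Ext modules between finitely presented modules are finitely presented and commute with localization. Annihilators of finitely presented modules are finitely generated. For $I$ finitely generated, we identify $\operatorname{mod}R/I$ with the objects of $\operatorname{mod}R$ killed by $I$.

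Every nonzero $M\in\operatorname{mod}R$ has a quotient $R/I$ with $I$ proper and finitely generated: divide by all but one member of an irredundant generating set.

In the following standard facts, modules are finitely presented and $I,I',J$ are finitely generated.

**(D1)** Let $n\le g(I,M)$. If a power of $I$ kills $L$, then $\operatorname{Ext}^i(L,M)=0$ for $i<n$.

Indeed, filtering $L$ reduces to the case $IL=0$. That case follows by induction on $i$ from a sequence $0\to L'\to(R/I)^m\to L\to0$.

Consequently $g(I,M)\le g(I',M)$ for $I\subseteq I'$. Also $\operatorname{Ext}^n(-,M)$ is left exact on $\operatorname{mod}R/I$, so
$$\operatorname{Ext}^n(R/I',M)\cong\{z\in\operatorname{Ext}^n(R/I,M):I'z=0\}.$$

**(D2)** Over a local ring, an exact sequence $0\to L\to M\to N\to0$ gives
$$\begin{aligned}
\operatorname{depth}M&\ge\min(\operatorname{depth}L,\operatorname{depth}N),\\
\operatorname{depth}L&\ge\min(\operatorname{depth}M,\operatorname{depth}N+1),\\
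\operatorname{depth}N&\ge\min(\operatorname{depth}M,\operatorname{depth}L-1).
\end{aligned}$$
These hold for each $g(I,-)$ by the long exact sequence. They pass to the directed supremum by (D1).

Over any coherent ring, an exact sequence $0\to L\to M\to N$ therefore gives
$$A_0(L)\subseteq A_0(M),\qquad A_1(L)\subseteq A_1(M)\cup A_0(N).$$
Hence $\{M:A_0(M)\subseteq\Phi\}$ is a torsion-free class, and $\mathcal X(\Phi,\Psi)$ is KE-closed whenever $\Phi\subseteq\Psi$.

**(D3)** We have $A_0(M)\subseteq A_1(M)\subseteq\operatorname{Supp}M=A_0(M)^\uparrow$.

Indeed, if $\mathfrak p$ is minimal in $\operatorname{Supp}M$, every proper finitely generated ideal of $R_\mathfrak p$ acts nilpotently on $M_\mathfrak p$. So $\mathfrak p\in A_0(M)$.

**(D4)** If $R=Q/J$ with $Q$ coherent, then $A_0(M)$ and $A_1(M)$ are the same over $R$ and over $Q$.

To see this, localize and consider ideals $I\supseteq J$. The module $\operatorname{Hom}(Q/I,M)$ is the same over both rings. Suppose it vanishes. On the middle term of a $Q$-extension of $Q/I$ by $M$, each element of $J$ acts through a map $Q/I\to M$, hence by zero. So the two $\operatorname{Ext}^1$ groups agree.

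## 3. A membership criterion

Over a non-noetherian ring, a module of depth zero need not contain the residue field. The following property is our substitute.

> **(S)** For every prime $\mathfrak p$ and every $M\in\operatorname{mod}R_\mathfrak p$ of depth $0$, there is a proper finitely generated ideal $I\subset R_\mathfrak p$ such that every object of $\operatorname{mod}R_\mathfrak p/I$ embeds in a finite direct sum of copies of $M$.

Noetherian rings satisfy (S) with $I=\mathfrak pR_\mathfrak p$. Proposition 5.2 shows that Hovey rings satisfy it too.

The next lemma is related to the description of KE-closed subcategories in [KS1, Proposition 3.1]. Its assertion about cokernels is the key to handling depth one.

**Lemma 3.1.** *Let $\mathcal X$ be KE-closed in an abelian category. Let $\mathcal G$ consist of the objects $C$ such that every map $X\to C$ with $X\in\mathcal X$ has its kernel in $\mathcal X$. Then $\mathcal G$ is a torsion-free class. It contains $\mathcal X$ and the cokernel of every monomorphism between objects of $\mathcal X$.*

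*Proof.* Clearly $\mathcal G$ contains $\mathcal X$ and is closed under subobjects. Let $\varphi:X\to C$ be a map with $X\in\mathcal X$.

Suppose $C'\subseteq C$ and $C',C/C'\in\mathcal G$. Then $X'=\ker(X\to C/C')$ lies in $\mathcal X$, and so does $\ker\varphi=\ker(X'\to C')$. Thus $\mathcal G$ is closed under extensions.

Suppose instead that $C=X_0/X_1$ with $X_0,X_1\in\mathcal X$. The pullback $P=X\times_CX_0$ is an extension of $X$ by $X_1$, so $P\in\mathcal X$. Hence $\ker\varphi\cong\ker(P\to X_0)$ lies in $\mathcal X$. ∎

**Theorem 3.2.** *Let $R$ be a coherent ring satisfying (S), and let $\mathcal X\subseteq\operatorname{mod}R$ be KE-closed. Let $N\in\operatorname{mod}R$ satisfy $A_0(N)\subseteq A_0(\mathcal X)$. Assume either that $A_1(N)\subseteq A_1(\mathcal X)$ or that $\mathcal X$ is a torsion-free class. Then $N\in\mathcal X$.*

For noetherian rings this is due to [T] and [KS2]. We localize as in [KS2, §3], but the local argument is different.

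*Proof.* **Step 1: reduction to a local ring.** The category $\mathcal X$ is closed under finite direct sums. It is closed under direct summands, since these are kernels of idempotents. Consider the ideal
$$\mathfrak j=\{a\in R:a\cdot\mathrm{id}_N\text{ factors through an object of }\mathcal X\}.$$
If $N\notin\mathcal X$, then $\mathfrak j$ is proper. Choose a prime $\mathfrak p$ minimal over $\mathfrak j$.

Let $\mathcal X_\mathfrak p$ consist of the modules isomorphic to $X_\mathfrak p$ for some $X\in\mathcal X$. It is KE-closed, because Hom and $\operatorname{Ext}^1$ commute with localization. It is a torsion-free class if $\mathcal X$ is one, because finitely generated submodules lift. Moreover $N_\mathfrak p\notin\mathcal X_\mathfrak p$: clearing denominators in an isomorphism $N_\mathfrak p\cong X_\mathfrak p$ and its inverse would give an element of $\mathfrak j\setminus\mathfrak p$.

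Replace $R,N,\mathcal X$ by their localizations. Now $R$ is local, and every nonunit has a power $a$ such that $a\cdot\mathrm{id}_N$ factors through $\mathcal X$. We reach a contradiction by proving $N\in\mathcal X$. Below, $I$ ranges over the directed set of proper finitely generated ideals.

**Step 2: for each $I$ there is a map $u:N\to N'$, with $N'\in\mathcal X$, whose kernel and cokernel are killed by a power of $I$.**

Choose powers $a_1,\dots,a_r$ of generators of $I$ such that each $a_j\cdot\mathrm{id}_N$ factors through some $X_j\in\mathcal X$. Put $X=\bigoplus X_j$. We obtain maps $u:N\to X$ and $v_j:X\to N$ with $v_ju=a_j$. Set
$$N'=\ker\bigl((a_j-uv_j)_j:X\to X^r\bigr)\in\mathcal X.$$
Since $(a_j-uv_j)u=0$, the map $u$ lands in $N'$. Each $a_j$ kills $\ker u$. For $z\in N'$ we have $a_jz=uv_jz$, so each $a_j$ also kills $N'/u(N)$.

If $\operatorname{depth}N\ge2$, take $I$ with $g(I,N)\ge2$. By (D1), $\operatorname{Hom}(\ker u,N)=0$ and $\operatorname{Ext}^1(\operatorname{coker}u,N)=0$. Then $u$ is a split monomorphism, and $N\in\mathcal X$.

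So assume $\operatorname{depth}N\le1$. It suffices to show that $\ker u$ and $\operatorname{im}u$ lie in $\mathcal X$ for all sufficiently large $I$.

**Step 3: the kernel.** If $\operatorname{depth}N=1$, then $\ker u=0$ for large $I$, by (D1).

If $\operatorname{depth}N=0$, there is $M\in\mathcal X$ of depth $0$. Choose $I_0$ for $M$ as in (S), and put $M'=(0:_MI_0)$. This is the kernel of a map $M\to M^r$, so $M'\in\mathcal X$.

Any $L\in\operatorname{mod}R/I_0$ embeds in some $M^n$, hence in $(M')^n$. The quotient $(M')^n/L$ is killed by $I_0$, so it embeds in some $M^m$. Thus $L$ is the kernel of a map $(M')^n\to M^m$, and $L\in\mathcal X$. By extensions, $\mathcal X$ contains every object killed by a power of $I_0$. So $\ker u\in\mathcal X$ whenever $I\supseteq I_0$.

**Step 4: the image.** If $\mathcal X$ is a torsion-free class, then $\operatorname{im}u\in\mathcal X$. Otherwise the hypothesis provides $M\in\mathcal X$ of depth at most $1$. We claim that the class $\mathcal G$ of Lemma 3.1 contains a module of depth $0$.

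This is clear if $\operatorname{depth}M=0$. If $\operatorname{depth}M=1$, choose $I_1=(b_1,\dots,b_r)$ with $g(I_1,M)=1$. There is an exact sequence
$$0\to M\xrightarrow{(b_j)}M^r\to C\to0,$$
and $C\in\mathcal G$. For each proper finitely generated $I'\supseteq I_1$, the first map induces zero on $\operatorname{Ext}^1(R/I',-)$. So $\operatorname{Hom}(R/I',C)$ surjects onto $\operatorname{Ext}^1(R/I',M)\neq0$. Hence $\operatorname{depth}C=0$, proving the claim.

By (S) and Lemma 3.1, there is a proper finitely generated ideal $I_2$ such that $\mathcal G$ contains every object killed by a power of $I_2$. For $I\supseteq I_2$ we get $\operatorname{coker}u\in\mathcal G$. Therefore $\operatorname{im}u=\ker(N'\to\operatorname{coker}u)$ lies in $\mathcal X$. ∎

Under (S), every KE-closed $\mathcal X$ thus equals $\mathcal X(A_0(\mathcal X),A_1(\mathcal X))$. It remains to determine which pairs occur. The following lemma serves for both classes of rings.

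**Lemma 3.3.** *Let $\Phi\subseteq\Psi\subseteq\Phi^\uparrow$ and $\mathcal X=\mathcal X(\Phi,\Psi)$. Assume $A_0(\mathcal X)=\Phi$. Assume also that for each $\mathfrak q\in\Psi$ there is $T\in\operatorname{mod}R$ such that $A_0(T)\subseteq\Psi$, $T_\mathfrak q\ne0$, and every nonzero subobject of $T_\mathfrak q$ has depth $0$. Then $A_1(\mathcal X)=\Psi$.*

*Proof.* The inclusion $A_1(\mathcal X)\subseteq\Psi$ holds by definition. Let $\mathfrak q\in\Psi$. Since $\mathfrak q\in\Phi^\uparrow$, there is $L\in\mathcal X$ with $L_\mathfrak q\ne0$. If $\operatorname{depth}L_\mathfrak q\le1$ we are done, so assume $\operatorname{depth}L_\mathfrak q\ge2$.

The module $L_\mathfrak q$ has a quotient $R_\mathfrak q/I$ with $I$ proper and finitely generated, and $\operatorname{Hom}(R_\mathfrak q/I,T_\mathfrak q)\ne0$. Hence there is $\varphi:L\to T$ with $\varphi_\mathfrak q\neq0$. By (D2), $\ker\varphi\in\mathcal X$. Since $\operatorname{im}\varphi_\mathfrak q$ has depth $0$, (D2) also gives $\operatorname{depth}(\ker\varphi)_\mathfrak q\le1$. ∎

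## 4. Noetherian rings

Condition (2) of Theorem 1 is a relative form of the conditions in Kollár's criterion for the coherence of hulls [K]. We argue directly.

Let $(B,\mathfrak n)$ be a noetherian local domain that is not a field, and let $K$ be its fraction field. For a torsion-free $B$-module $L$, put
$$L^\natural=\{z\in K\otimes_BL:\mathfrak n^mz\subseteq L\text{ for some }m\}.$$
Then $L^\natural/L\cong H^1_\mathfrak n(L)$ and $L^{\natural\natural}=L^\natural$. If $L$ is finitely generated, then $L^\natural=L$ if and only if $\operatorname{depth}L\ge2$.

The next lemma is classical; see [K].

**Lemma 4.1.** *The $B$-module $B^\natural$ is finitely generated if and only if $\widehat B$ has no associated prime of coheight $1$.*

*Proof.* Finite generation of $B^\natural$ means that the artinian module $H^1_\mathfrak n(B)$ has finite length. Write $\widehat B$ as a quotient of a complete regular local ring $S$ of dimension $d$. By local duality, the condition says that $\operatorname{Ext}^{d-1}_S(\widehat B,S)$ has finite length. A nonmaximal prime $P$ lies in the support of this module exactly when $\operatorname{ht}P=d-1$ and $\operatorname{pd}_{S_P}\widehat B_P=d-1$. By the Auslander–Buchsbaum formula, this means that $P$ is an associated prime of $\widehat B$ of coheight $1$. ∎

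### Proof of Theorem 1

By Theorem 3.2, it suffices to show that the pair of a KE-closed subcategory satisfies (1) and (2), and that each such pair $(\Phi,\Psi)$ is the pair of $\mathcal X(\Phi,\Psi)$.

**Necessity.** Let $\mathcal X$ be KE-closed, with pair $(\Phi,\Psi)$. Condition (1) is (D3).

Fix $\mathfrak p\in\Phi$ and put $B=R/\mathfrak p$. Choose $M\in\mathcal X$ with $\mathfrak p\in\operatorname{Ass}M$. Replacing $M$ by $(0:_M\mathfrak p)\in\mathcal X$, we may assume $\mathfrak pM=0$. By [B, IV, §1.1, Proposition 4], there is $L\subseteq M$ with
$$\operatorname{Ass}L=\{\mathfrak p\},\qquad\operatorname{Ass}(M/L)=\operatorname{Ass}M\setminus\{\mathfrak p\}.$$
Then $L$ is a nonzero torsion-free $B$-module, and $A_1(L)\subseteq\Psi$ by (D2).

Let $\mathfrak q\supsetneq\mathfrak p$ with $\mathfrak q\notin\Psi$. An embedding $B\subseteq L$ gives $(B_\mathfrak q)^\natural\subseteq(L_\mathfrak q)^\natural=L_\mathfrak q$. By Lemma 4.1, $\mathfrak q\notin E(\mathfrak p)$. Thus $E(\mathfrak p)\subseteq\Psi$.

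Choose $0\ne a\in B$ such that $L[1/a]$ is free over $B[1/a]$. A prime $\mathfrak q\in D(\mathfrak p)\setminus\Psi$ must contain $a$, since otherwise $\operatorname{depth}L_\mathfrak q=\operatorname{depth}B_\mathfrak q=1$. So $\mathfrak q$ lies in the finite set $\operatorname{Ass}(B/aB)$. This proves (2).

**Sufficiency.** Let $(\Phi,\Psi)$ satisfy (1) and (2), and put $\mathcal X=\mathcal X(\Phi,\Psi)$. Fix $\mathfrak p\in\Phi$. Let $B=R/\mathfrak p$, with fraction field $K$. For a finitely generated $B$-module $L$ with $B\subseteq L\subseteq K$, put
$$\Delta(L)=A_1(L)\setminus\Psi.$$
Every $\mathfrak q\in\Delta(L)$ strictly contains $\mathfrak p$ and satisfies $\operatorname{depth}L_\mathfrak q=1$. Choosing $0\neq a\in B$ with $aL\subseteq B$, we see that
$$\Delta(L)\subseteq(D(\mathfrak p)\setminus\Psi)\cup\operatorname{Ass}(L/aL).$$
So $\Delta(L)$ is finite, and $\Delta(L)^\uparrow$ is closed. Since $\operatorname{Spec}R$ is noetherian, we can choose $L$ with $\Delta(L)^\uparrow$ minimal. We claim that $\Delta(L)=\varnothing$.

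Otherwise, let $\mathfrak q$ be a minimal element of $\Delta(L)$. Since $\mathfrak q\notin\Psi$, we have $\mathfrak q\notin E(\mathfrak p)$. By Lemma 4.1, the $B_\mathfrak q$-module $(L_\mathfrak q)^\natural\subseteq a^{-1}(B_\mathfrak q)^\natural$ has finitely many generators $z_1,\dots,z_r$. After multiplying them by elements outside $\mathfrak q$, we may assume that $\mathfrak q^mz_j\subseteq L$ for some $m$ and all $j$.

Put $L'=L+\sum Bz_j$. Then $L'_\mathfrak q=(L_\mathfrak q)^\natural$ has depth at least $2$, and $L'_\mathfrak r=L_\mathfrak r$ for every prime $\mathfrak r\not\supseteq\mathfrak q$. Hence
$$\Delta(L')\subseteq\bigl(\Delta(L)\cup V(\mathfrak q)\bigr)\setminus\{\mathfrak q\}.$$
By the minimality of $\mathfrak q$, this gives $\Delta(L')^\uparrow\subseteq\Delta(L)^\uparrow\setminus\{\mathfrak q\}$, contradicting the choice of $L$.

Thus $L\in\mathcal X$ and $\operatorname{Ass}L=\{\mathfrak p\}$. It follows that $A_0(\mathcal X)=\Phi$. Lemma 3.3, with $T=R/\mathfrak q$, gives $A_1(\mathcal X)=\Psi$. ∎

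**Remark.** For excellent $R$, condition (2) says only that $\Psi$ contains every prime lying immediately above a prime of $\Phi$. In general both parts of (2) impose more.

- For the two-dimensional local domain of Ferrand and Raynaud [FR] whose completion has an embedded prime, the maximal ideal lies in $E(0)$.
- Hochster's construction [Hoc] gives a noetherian domain with infinitely many maximal ideals, at each of which the local ring is excellent of dimension $2$ and depth $1$. Here no maximal ideal lies in $E(0)$. Yet if $0\in\Phi$, then $\Psi$ must contain all but finitely many of them.

## 5. Hovey rings

Let $R=Q/J$ be a Hovey ring. Projective dimensions and Ext modules in this section are taken over $Q$. By (D4), we may also compute $A_0$ and $A_1$ over $Q$. Localizations of $Q$ are regular coherent.

If $Q$ is local, each nonzero $M\in\operatorname{mod}Q$ has a finite minimal free resolution. Nakayama's lemma then gives
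$$\operatorname{pd}M=\max\{l:\operatorname{Ext}^l(M,Q)\neq0\}.\tag{5.1}$$
We need the following known form of the Auslander–Buchsbaum formula (compare [N, Chapter 6]).

**Lemma 5.1.** *If $Q$ is local and $0\ne M\in\operatorname{mod}Q$, then $\operatorname{pd}M+\operatorname{depth}M=\operatorname{depth}Q$. Moreover, $\operatorname{depth}Q$ is the supremum of the projective dimensions of finitely presented modules.*

*Proof.* Let $I$ be any proper finitely generated ideal containing all matrix entries in a minimal resolution of $M$. By (5.1), $\gamma=g(I,Q)$ is at most $\operatorname{pd}Q/I$, hence finite. We prove $g(I,M)=\gamma-s$ by induction on $s=\operatorname{pd}M$. The case $s=0$ is clear.

For $s>0$, take the first step $0\to\Omega\to F\to M\to0$ of the resolution. By induction, $t=g(I,\Omega)$ equals $\gamma-s+1$. The map $\operatorname{Ext}^t(Q/I,\Omega)\to\operatorname{Ext}^t(Q/I,F)$ is zero: for $s\ge2$ its target vanishes, and for $s=1$ it is given by a matrix with entries in $I$. The long exact sequence now gives $g(I,M)=t-1$.

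Taking suprema over $I$ proves the formula. The last assertion follows from the formula and the inequality $g(I,Q)\le\operatorname{pd}Q/I$. ∎

**Proposition 5.2.** *Hovey rings satisfy (S).*

*Proof.* We may assume that $Q$ is local. Let $M\in\operatorname{mod}R$ have depth $0$. By Lemma 5.1, $d=\operatorname{depth}Q$ is finite, and all objects of $\operatorname{mod}Q$ have projective dimension at most $d$. Choose a proper finitely generated ideal $I_0\supseteq J$ with $g(I_0,Q)=d$.

For $L\in\operatorname{mod}Q/I_0$, (D1) gives $\operatorname{Ext}^i(L,Q)=0$ for $i\ne d$. So $L\mapsto L^\vee=\operatorname{Ext}^d(L,Q)$ is an exact, contravariant, $Q$-linear functor from $\operatorname{mod}Q/I_0$ to itself. Dualizing a free resolution of length $d$ twice shows that $L^{\vee\vee}\cong L$.

The module $M'=(0:_MI_0)$ is nonzero. Hence $(M')^\vee$ has a quotient $Q/I$, where $I\supseteq I_0$ is proper and finitely generated. Let $L\in\operatorname{mod}Q/I$. Then $I$ kills $L^\vee$, so $L^\vee$ is a quotient of some $(Q/I)^n$, and hence of $((M')^\vee)^n$. Dualizing embeds $L$ in $(M')^n\subseteq M^n$. ∎

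The next lemma constructs modules that play the role of the canonical module of $R/\mathfrak p$.

**Lemma 5.3.** *Let $\Theta$ be admissible and let $\mathfrak p\in\Theta$. There is $W\in\operatorname{mod}R$ such that*
$$\mathfrak p\in A_0(W)\subseteq\Theta,\qquad A_1(W)\subseteq\Theta^+,$$
*and every nonzero subobject of $W_\mathfrak p$ has depth $0$.*

*Proof.* Put $i=h(\mathfrak p)$. Choose a finitely generated ideal $I$ of $Q$ with $J\subseteq I\subseteq\mathfrak p$ and $V(I)\cap H_i\subseteq\Theta$. By Lemma 5.1, there is $L\in\operatorname{mod}Q$ with $\operatorname{pd}L_\mathfrak p=i$. The annihilator of $\operatorname{Ext}^i(L,Q)$ is finitely generated and contained in $\mathfrak p$. Add it to $I$. Now
$$h(\mathfrak q)\ge\operatorname{pd}L_\mathfrak q\ge i\quad\text{for all }\mathfrak q\in V(I).$$

We claim that $g(I,Q)\ge i$. Suppose that $\gamma=g(I,Q)<i$. By (D3), we can choose $\mathfrak q\in A_0(\operatorname{Ext}^\gamma(Q/I,Q))\subseteq V(I)$. The last formula of (D1) gives $\operatorname{Ext}^\gamma_{Q_\mathfrak q}(Q_\mathfrak q/I',Q_\mathfrak q)\ne0$ for every proper finitely generated $I'\supseteq I_\mathfrak q$. So $h(\mathfrak q)\le\gamma<i$, a contradiction.

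Put $W=\operatorname{Ext}^i(Q/I,Q)$. It is killed by $I$, so it belongs to $\operatorname{mod}R$.

Let $\mathfrak q\in V(I)\cap H_i$. By (D1) and (5.1), each nonzero object of $\operatorname{mod}Q_\mathfrak q/I_\mathfrak q$ has projective dimension at least $i$ over $Q_\mathfrak q$. By Lemma 5.1, it has projective dimension exactly $i$ and depth $0$. Applied to $Q_\mathfrak q/I_\mathfrak q$, this gives $W_\mathfrak q\ne0$. Applied to the subobjects of $W_\mathfrak q$, it gives $V(I)\cap H_i\subseteq A_0(W)$ and the last assertion of the lemma.

Take a resolution $P_\bullet\to Q/I$ by finitely generated projective modules. Put $C=\operatorname{coker}(P_{i-1}^*\to P_i^*)$, where $P^*=\operatorname{Hom}(P,Q)$ and $P_{-1}=0$. The claim gives $\operatorname{pd}C\le i$, so $\operatorname{depth}C_\mathfrak q\ge h(\mathfrak q)-i$ for every prime $\mathfrak q$. Apply (D2) to the exact sequence
$$0\to W\to C\to P_{i+1}^*.$$
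We find that $h\le i$ on $A_0(W)$ and $h\le i+1$ on $A_1(W)$. The first bound gives $A_0(W)=V(I)\cap H_i\subseteq\Theta$. The second, together with (D3), gives $A_1(W)\subseteq A_0(W)^+\subseteq\Theta^+$. ∎

### Proof of Theorem 2

Let $M\in\operatorname{mod}R$ and $j\in\{0,1\}$. By Lemma 5.1, $h$ is finite on $A_j(M)$. By that lemma and (5.1),
$$A_j(M)\cap H_i=H_i\cap\operatorname{Supp}\bigoplus_{l\ge i-j}\operatorname{Ext}^l(M,Q)\qquad(i\in\mathbb N).$$
The direct sum is finitely presented, because $\operatorname{pd}M<\infty$. Its support is therefore $V(I)$ for a finitely generated ideal $I$. So $A_j(M)$ is admissible, and so is any union of such sets.

Let $\mathfrak p\in A_0(M)$, and let $\mathfrak q\supseteq\mathfrak p$ satisfy $h(\mathfrak q)\le h(\mathfrak p)+1$. Then
$$\operatorname{depth}M_\mathfrak q=h(\mathfrak q)-\operatorname{pd}M_\mathfrak q\le h(\mathfrak q)-\operatorname{pd}M_\mathfrak p=h(\mathfrak q)-h(\mathfrak p)\le1.$$
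Thus $A_0(M)^+\subseteq A_1(M)\subseteq A_0(M)^\uparrow$. This shows that both maps in Theorem 2 take values in the stated sets. By Proposition 5.2 and Theorem 3.2, the stated inverse assignments are left inverses.

If $\Phi$ is admissible, Lemma 5.3 shows that the torsion-free class $\{M:A_0(M)\subseteq\Phi\}$ is sent to $\Phi$. This proves (1).

For (2), let $\Phi,\Psi$ be admissible with $\Phi^+\subseteq\Psi\subseteq\Phi^\uparrow$, and put $\mathcal X=\mathcal X(\Phi,\Psi)$. Lemma 5.3 with $\Theta=\Phi$ gives $A_0(\mathcal X)=\Phi$. With $\Theta=\Psi$, it supplies the modules $T$ required in Lemma 3.3. Hence $A_1(\mathcal X)=\Psi$. All the maps involved preserve inclusions. ∎

## 6. Proof of Theorem 3

Let $k$ be a field, and put
$$T=k[x_n,e_n,s_n,t_n:n\ge1]\big/\bigl(x_n^2,\ e_n^2,\ (s_n,t_n)^{n+1}:n\ge1\bigr).$$
This is the tensor product over $n$ of the finite-dimensional algebras generated by $x_n,e_n,s_n,t_n$. Put
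$$\Gamma_n=\{x_n,\ s_n,\ t_n,\ x_ne_n,\ e_ns_n,\ e_nx_{n+1}\}.$$
Let $S_n\subseteq T$ be the subalgebra generated by $\bigcup_{j\ge n}\Gamma_j$, and let $S=S_1$.

**Lemma 6.1.** *The annihilator of $x_n$ in $S_n$ is generated by $x_n$ and $x_ne_n$.*

*Proof.* Write $x=x_n$ and $e=e_n$. Let $P=S_{n+1}[s_n,t_n]\subseteq T$ and $\mathfrak b=(s_n,x_{n+1})P$. The elements $1,x,xe,e$ are linearly independent over $P$, and
$$S_n=P\oplus Px\oplus Pxe\oplus\mathfrak be.$$
Indeed, the right side is a subalgebra of $S_n$ containing all its generators. Finally, $x(a+bx+cxe+de)=ax+dxe$ vanishes exactly when $a=d=0$. ∎

**Lemma 6.2.** *For every coherent $k$-algebra $\Lambda$, the ring $S\otimes_k\Lambda$ is coherent.*

*Proof.* Tensor products are over $k$. Given $r_1,\dots,r_c\in S\otimes\Lambda$, we show that their module of relations is finitely generated.

Choose $n$ so that all $r_j$ lie in $U\otimes\Lambda$, where $U$ is the subalgebra generated by $\Gamma_1,\dots,\Gamma_n$ and $y=x_{n+1}$. Let $T_n\subseteq T$ be generated by the variables of index at most $n$. Then $U\subseteq T_n\otimes k[y]$ is finite-dimensional, and
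$$S=U\cdot S_{n+1}\subseteq T_n\otimes S_{n+1}.$$

Since $y^2=0$, there is a decomposition of $k[y]$-modules
$$S_{n+1}=\bigoplus_\alpha k[y]u_\alpha\oplus\bigoplus_\beta kw_\beta,$$
where each $k[y]u_\alpha$ is free of rank one and $yw_\beta=0$. Tensoring it with $T_n$ decomposes $T_n\otimes S_{n+1}$ as a $U$-module. It follows that
$$S=\bigoplus_\alpha Uu_\alpha\oplus\bigoplus_\beta Uw_\beta,\qquad Uu_\alpha\cong U,\qquad Uw_\beta\cong U/\mathfrak a,$$
where $\mathfrak a=U\cap T_ny$.

Let $Z$ and $Z'$ be the kernels of the maps
$$(U\otimes\Lambda)^c\to U\otimes\Lambda,\qquad(U\otimes\Lambda)^c\to(U/\mathfrak a)\otimes\Lambda$$
given by $(r_1,\dots,r_c)$. These are maps between finite free $\Lambda$-modules, so $Z$ and $Z'$ are finitely generated over $\Lambda$. By the decomposition of $S$, the module of relations over $S\otimes\Lambda$ is
$$\sum_\alpha Zu_\alpha+\sum_\beta Z'w_\beta.$$
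By Lemma 6.1, each $w_\beta$ lies in $(y,ye_{n+1})S_{n+1}$. So every relation lies in the $(S\otimes\Lambda)$-span of $Z$, $yZ'$ and $ye_{n+1}Z'$. These three finitely generated $\Lambda$-modules consist of relations, since $\mathfrak ay=0$. ∎

Say that an $S$-module $M$, not necessarily finitely generated, has property $(*)$ if there is an integer $c\ge0$ such that
$$s_nz=0\ \Longrightarrow\ t_n^{\,c}z=0\qquad\text{for all }n\ge1\text{ and }z\in M.$$
This property passes to submodules. It also passes to extensions, by adding the two exponents.

**Lemma 6.3.** *The module $S$ has property $(*)$, and $S/x_1S$ does not.*

*Proof.* In $k[s_n,t_n]/(s_n,t_n)^{n+1}$, the annihilator of $s_n$ is $(s_n,t_n)^n$, which is killed by $t_n$. Since $T$ is free over this ring, $T$ has property $(*)$ with $c=1$. So does its submodule $S$.

Put $z_n=(x_1e_1)(x_2e_2)\cdots(x_ne_n)\in S$. Regrouping the factors gives
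$$s_nz_n=x_1(e_1x_2)\cdots(e_{n-1}x_n)(e_ns_n)\in x_1S.$$
Grade $T$ by $\deg x_j=\deg s_j=1$, $\deg e_j=-1$ and $\deg t_j=0$. The generators of $S$ have nonnegative degree, so $x_1S$ lies in positive degrees. But $t_n^{\,n}z_n$ is a nonzero monomial of degree $0$.

Thus the class of $z_n$ in $S/x_1S$ is killed by $s_n$ and not by $t_n^{\,n}$. No exponent $c$ works for all $n$. ∎

*Proof of Theorem 3.* Let $R=\bigcup_mS^{\otimes m}$ be the tensor product of countably many copies $S^{(1)},S^{(2)},\dots$ of $S$. Each $S^{\otimes m}$ is coherent, by Lemma 6.2 and induction. The ring $R$ is free over each $S^{\otimes m}$, and every finitely generated ideal of $R$ is extended from one of them. Hence $R$ is coherent. It is generated over $k$ by nilpotent elements, so it has exactly one prime ideal.

For a set $\Sigma$ of positive integers, put
$$\mathcal F_\Sigma=\{M\in\operatorname{mod}R: M\text{ has property }(*)\text{ over }S^{(l)}\text{ for every }l\in\Sigma\}.$$
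This is a torsion-free class. The module $R/x_1^{(m)}R$ is free over $S^{(l)}$ for $l\ne m$. Over $S^{(m)}$ it is a nonzero direct sum of copies of $S/x_1S$. By Lemma 6.3, it belongs to $\mathcal F_\Sigma$ if and only if $m\notin\Sigma$. So the classes $\mathcal F_\Sigma$ are pairwise distinct. ∎

By Theorem 2(1), this zero-dimensional local coherent ring is not a Hovey ring. In contrast, Cohen's structure theorem shows that every artinian local ring is one.

## 7. Cokernels and images

Theorems 1 and 2 cover every subcategory closed under extensions and under at least one of kernels, cokernels and images. This follows from the next proposition, which combines Zhao's theorem with arguments from [KS1] and [E].

**Proposition 7.1.** *Let $R$ be any coherent ring, and let $\mathcal X\subseteq\operatorname{mod}R$ be closed under extensions. If $\mathcal X$ is closed under cokernels, it is Serre. If $\mathcal X$ is closed under images, it is a torsion-free class.*

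*Proof.* By [Z, Theorem 1.1(1)], every torsion class in $\operatorname{mod}R$ is Serre.

Suppose $\mathcal X$ is closed under cokernels. Consider the objects $L$ such that every map from $L$ to an object of $\mathcal X$ has its cokernel in $\mathcal X$. By the dual of Lemma 3.1, they form a torsion class containing $\mathcal X$. This class is Serre, so it contains all subobjects of objects of $\mathcal X$. Hence $\mathcal X$ is closed under quotients. It is thus a torsion class, and therefore Serre.

Suppose $\mathcal X$ is closed under images. In any abelian category, a subcategory closed under images and extensions is the intersection of a torsion class and a torsion-free class [E, §2]. Here both are closed under subobjects, so $\mathcal X$ is too. ∎
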